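\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\diamond$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{stat}{Statement}
\newtheorem{lemm}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\sloppy
\title{On the classification of 2-diffeomorphisms with heteroclinic tangencies and arbitrary basic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grines, Pochinka and van Strien gave a conjugacy criterion for a class $\Psi$ of $\Omega$-stable surface diffeomorphisms, assuming that certain ratios of logarithms of eigenvalues are irrational. We remove this assumption and show that their moduli must be supplemented by invariants of cycles in the graph of tangencies. We also treat a wider class $\Phi$, on any closed surface, in which basic sets and heteroclinic chains are arbitrary and only the saddles involved in tangencies are restricted. A conjugacy class in $\Phi$ is determined by a structurally stable diffeomorphism with finitely many marked orbits of discs, together with one real number for each orbit of one-sided tangency. These numbers vary independently.
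\end{abstract}

\section{Introduction and formulation of the results}

For structurally stable diffeomorphisms of surfaces the conjugacy problem is combinatorial; see \cite{Gr97} for one-dimensional basic sets, \cite{BoLa,Be} for zero-dimensional ones and \cite{GPS2} for Morse--Smale diffeomorphisms. Tangencies of invariant manifolds add continuous invariants, or {\em moduli}. The first was found by J.~Palis \cite{Pa}. W.~de Melo \cite{Me80} showed that a conjugacy is rigid on the separatrices concerned when this modulus is irrational. W.~de Melo and S.~van Strien \cite{MeSt} determined which $\Omega$-stable diffeomorphisms have a finite number of moduli.

Diffeomorphisms which need not be close to each other were compared by T.~Mitryakova and O.~Pochinka \cite{MiPo}, for a class with finite non-wandering set, and by V.~Grines, O.~Pochinka and S.~van Strien \cite{GPS}, for a class $\Psi$ which allows one-dimensional attractors and repellers. The conditions of \cite{GPS} are shown to be necessary only in the subclass $\Psi^*$ where all Palis moduli are irrational. Here we classify the whole of $\Psi$, and a wider class as well.

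Let $M$ be a closed surface, orientable or not, and let $f:M\to M$ be an $\Omega$-stable $C^2$-diffeomorphism, that is, one satisfying Axiom A and having no cycles. Denote by $\Omega^0,\Omega^1,\Omega^2$ the sinks, saddles and sources in its trivial basic sets. Let $L^s$ ($L^u$) be the union of the stable (unstable) manifolds of all non-wandering points other than sinks and sources. For $\sigma\in\Omega^1$ call $W^s_\sigma$ {\em free} if $W^s_\sigma\cap L^u=\{\sigma\}$, and $W^u_\sigma$ {\em free} if $W^u_\sigma\cap L^s=\{\sigma\}$. Set
$$Q=\{\sigma\in\Omega^1: W^u_\sigma\mbox{ is free}\},\qquad P=\{\sigma\in\Omega^1\setminus Q: W^s_\sigma\mbox{ is free}\}.$$

\begin{defi}[Tame tangency]\label{tame}
A tangency is {\em tame} if in some $C^1$ chart $(t,w)$ centred at it the unstable curve is $w=0$ and the stable curve is $w=\gamma(t)$, where $\gamma(t)/\psi(t)\to1$ as $t\to0$ for a continuous function $\psi$ which vanishes at $0$ and is strictly monotone on each side of $0$. It is {\em two-sided} if $\psi$ changes sign and {\em one-sided} otherwise.
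\end{defi}

Contacts of finite order are tame, with $\psi=ct^n$, and so are many flat contacts.

\begin{defi}[The class $\Phi$]
We write $f\in\Phi$ if $L^u$ and $L^s$ have finitely many orbits of tangency, and each consists of tame tangencies of $W^u_P$ with $W^s_Q$.
\end{defi}

The class $\Psi$ of \cite{GPS} consists of the orientation preserving $f$ on orientable surfaces which have a finite number of moduli, whose non-trivial basic sets are one-dimensional, and for which $\Omega^1=P\cup Q$. By \cite{MeSt} (see \cite[Statement 1]{GPS}), such an $f$ has finitely many orbits of tangency, all of finite order and between saddles from $\Omega^1$. Hence $\Psi\subset\Phi$. In $\Phi$, horseshoes and transverse heteroclinic chains of any length are also allowed.

In Section \ref{desc} we associate to $f\in\Phi$

(i) its {\em core}, obtained by deleting the sinks, the sources, $W^s_P$ and $W^u_Q$;

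(ii) its {\em resolution}, a structurally stable diffeomorphism in which each one-sided tangency has been opened into a marked disc;

(iii) its {\em moduli}, one for each orbit of one-sided tangency. They are Palis moduli $\Theta$ and numbers $\Xi$ attached to cycles of tangencies.

\begin{theo}[Classification within $\Phi$]\label{main}
For $f,f'\in\Phi$ the following are equivalent:

1) $f$ and $f'$ are topologically conjugate;

2) some equivalence of their cores preserves the moduli;

3) some conjugacy of their resolutions maps the marked discs onto the marked discs and preserves the moduli.
\end{theo}

For $f\in\Psi$ the topological part of the invariant reduces, as in \cite{GPS}, to finitely many closed curves on tori and the dynamics on the non-trivial basic sets. With the moduli, these data form the {\em scheme} of $f$ (Definition \ref{scheme}).

\begin{theo}[Classification within $\Psi$]\label{psi}
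Diffeomorphisms $f,f'\in\Psi$, with rational or irrational Palis moduli, are topologically conjugate if and only if their schemes are equivalent.
\end{theo}

\begin{theo}[Realisation]\label{real}
1. For $f\in\Phi$, any negative values of the moduli $\Theta$ and any real values of the moduli $\Xi$ are realised by a diffeomorphism from $\Phi$ with an equivalent core.

2. On the sphere there are uncountably many pairwise non-conjugate diffeomorphisms from $\Psi^*$ whose schemes are equivalent in the sense of \cite[Definition 7]{GPS}.
\end{theo}

Thus the sufficient condition in \cite[Theorem 2]{GPS} needs an amendment (we refer throughout to the arXiv version). It compares only tangencies between the same two saddles, and so misses the longer cycles.

The asymptotic argument of Section \ref{inv} goes back to \cite{Pa,Me80}, and in the irrational case the invariance of $\Xi$ follows readily from the rigidity found there. We replace rigidity by averaging. For sufficiency we use invariant line fields, in the spirit of \cite{Me73}, and a commutator device familiar from the uniqueness of collars (cf.\ \cite{KS}).

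Theorem \ref{main} does not cover every diffeomorphism with a finite number of moduli. If $W^u_p$ is tangent to $W^s_q$ and $W^s_p$ or $W^u_q$ is not free, further invariants can appear (see the end of Section \ref{inv}), and we do not classify that case.

\section{Descriptions of diffeomorphisms from $\Phi$}\label{desc}

Objects belonging to $f'$ carry a prime. A map is {\em equivariant} if it conjugates the relevant restrictions of the diffeomorphisms.

\subsection{The core}

Set
$$A=\Omega^0\cup W^u_Q,\qquad R=\Omega^2\cup W^s_P,\qquad V=M\setminus(A\cup R).$$
Since there are no cycles, $A$ is an attractor and $R$ is a repeller, and they are disjoint. Let $V^-$ be the basin of $R$ with $R$ removed. Its orbit space is a closed surface, in which
$$C=W^u_P\setminus P=L^u\cap V^-$$
projects to finitely many disjoint circles. The same holds for $W^s_Q\setminus Q$ in the basin of $A$. In particular, near a point of $W^u_P\cap W^s_Q$ each of $L^u,L^s$ is a single arc.

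A saddle of a $C^2$ surface diffeomorphism is $C^1$-linearizable \cite{Ha}. For $\sigma\in\Omega^1$ we extend the linearization by the dynamics to coordinates $(x_\sigma,y_\sigma)$ on a neighbourhood of $W^u_\sigma\cup W^s_\sigma$. We normalise them along the orbit so that $W^u_\sigma=\{y_\sigma=0\}$, $W^s_\sigma=\{x_\sigma=0\}$ and
$$x_{f(\sigma)}\circ f=\pm\mu_\sigma x_\sigma,\qquad y_{f(\sigma)}\circ f=\pm\lambda_\sigma y_\sigma .$$
Here $0<\lambda_\sigma<1<\mu_\sigma$ are the $n$-th roots of the absolute values of the eigenvalues, where $n$ is the period of $\sigma$.

\begin{defi}[Equivalence of cores]\label{core}
The {\em core} of $f$ is $f|_V$ together with the curves $W^u_p\setminus p$, $p\in P$, and $W^s_q\setminus q$, $q\in Q$. An {\em equivalence of cores} is an equivariant homeomorphism $\varphi:V\to V'$ such that, for some bijections $P\to P'$ and $Q\to Q'$ written $\sigma\mapsto\sigma'$,

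1) $\varphi(W^u_p\setminus p)=W^u_{p'}\setminus p'$ and $\varphi(W^s_q\setminus q)=W^s_{q'}\setminus q'$;

2) $(y_{p'}\circ\varphi)/y_p$ has a constant sign $\varepsilon_p$ near $W^u_p\setminus p$, and $(x_{q'}\circ\varphi)/x_q$ has a constant sign $\varepsilon_q$ near $W^s_q\setminus q$.
\end{defi}

Condition 2) is automatic if the surfaces are oriented and $\varphi$ preserves orientation.

\subsection{Moduli}

Let $\mathcal A$ be the set of one-sided tangencies. These are the points where $W^u_P$ meets $W^s_Q$ without crossing it, so an equivalence of cores induces a bijection $a\mapsto a'$ of $\mathcal A$ onto $\mathcal A'$. For a tangency $a\in W^u_p\cap W^s_q$ define $\tau_a>0$ by $dy_p(a)=\pm\tau_a\,dx_q(a)$. Then
\begin{equation}\label{tau}
\tau_{f(a)}=\tau_a\lambda_p/\mu_q .
\end{equation}
The {\em graph of tangencies} is the bipartite graph whose vertices are the orbits in $P\cup Q$ and whose edges are the orbits in $\mathcal A$. Fix a spanning forest, a point on each orbit in $\mathcal A$, and a saddle $q_*\in Q$ in each component containing an edge.

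\begin{defi}[Moduli]
To an edge $a\in W^u_p\cap W^s_q$ of the forest we assign $\Theta_a$. To any other edge $a$, which closes a cycle $a=a_1,a_2,\dots,a_{2n}$ with edges of the forest, we assign $\Xi_a$. Here
$$\Theta_a=\frac{\ln\lambda_p}{\ln\mu_q},\qquad \Xi_a=\frac1{\ln\mu_{q_*}}\sum_{i=1}^{2n}(-1)^i\ln\tau_{a_i}.$$
A correspondence $\sigma\mapsto\sigma'$, $a\mapsto a'$ {\em preserves the moduli} if the corresponding points give the same numbers for $f'$.
\end{defi}

Set $\rho_p=\ln\lambda_{p'}/\ln\lambda_p$ for $p\in P$ and $\rho_q=\ln\mu_{q'}/\ln\mu_q$ for $q\in Q$. The equalities for $\Theta$ say that $\rho$ is constant on each component of the graph. In that case $\ln\tau_{a'}-\rho\ln\tau_a$ is constant along orbits by (\ref{tau}), and the equalities for $\Xi$ say that its alternating sums over cycles vanish. So the moduli are preserved if and only if there are numbers $c_\sigma$, constant along orbits, such that
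\begin{equation}\label{M}
\rho_p=\rho_q,\quad \ln\tau_{a'}-\rho_p\ln\tau_a=c_p-c_q\qquad\mbox{for all }a\in\mathcal A\cap W^u_p\cap W^s_q .
\end{equation}
This does not depend on the forest or the chosen points. Nor does it depend on the coordinates, since changing them multiplies $\tau_a$ by a factor $d_p/d_q$ with $d_\sigma$ constant along orbits.

\begin{lemm}\label{nf}
Near a point $a\in W^u_p\cap W^s_q$, $p\in P$, $q\in Q$, there are continuous functions $X,Y$, with the same zeros as $x_q,y_p$, such that:

1) $Y=y_p$ near $W^u_p\setminus a$ and $X=x_q$ near $W^s_q\setminus a$; moreover $Y/y_p\to1$ and $X/x_q\to1$ at $a$;

2) if $a\notin\mathcal A$, then $(X,Y)$ is a topological chart;

3) if $a\in\mathcal A$, then, for a suitable choice of the signs of $x_q,y_p$, there is a topological chart $(T,Y)$ centred at $a$ with $Y/\tau_a-X=|T|$.
\end{lemm}

\begin{demo}
At a transverse point take $X=x_q$, $Y=y_p$. At a tangency use Definition \ref{tame} and set
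$$\alpha=\partial_wy_p(a),\quad \beta=\partial_wx_q(a),\quad \eta=y_p/\alpha,\quad \xi=x_q/\beta+\psi(t).$$
Then $|\alpha/\beta|=\tau_a$. Let $\chi$ be a smooth function supported in $[\frac12,\frac32]$ and equal to $1$ near $1$. Put $W=\eta$ for $t=0$, and otherwise
$$W=\eta+\chi\big(w/\gamma(t)\big)(\xi-\eta).$$
This function is continuous. As we approach $a$, both $\partial_w\eta$ and $\partial_w\xi$ tend to $1$, and $\xi-\eta=o(\gamma(t))$ on the support of $\chi(w/\gamma(t))$. Hence $\partial_wW\to1$, and $(t,W)$ is a topological chart. Also $W=\eta$ near $W^u_p\setminus a$ and $W=\xi$ near $W^s_q\setminus a$.

Set $Y=\alpha W$ and $X=\beta(W-\psi(t))$. The mean value theorem on the lines $t={\rm const}$ gives 1). If $\psi$ changes sign, it is strictly monotone, which gives 2). Otherwise choose the signs so that $\psi\geq0$ and $\alpha,\beta>0$, and put $T=\beta\psi(t)\sgn t$.
\end{demo}

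\subsection{The resolution}\label{res}

Choose a point $a$ on each orbit of tangency and a small closed disc $D_a$ around it. We require that $D_a$ lies in the basins of $A$ and $R$, that it meets each of $L^u,L^s$ in one arc, and that all the discs $f^n(D_a)$ are disjoint. Let $k$ be a $C^2$-diffeomorphism supported in the interiors of the $D_a$, and set $F=f\circ k$.

The map equal to $f^nk^{-1}f^{-n}$ on $f^n(D_a)$, $n\geq1$, and to the identity elsewhere conjugates $F$ to $f$ on $M\setminus A$. Near $A$ we have $F=f$. So $F$ is $\Omega$-stable and has the same basic sets. We identify $F|_V$ with $f|_V$ by this map. The only change in the invariant manifolds is then that the stable arc in $D_a$ is replaced by its preimage under $k$, and correspondingly in the iterates of $D_a$.

Choose $k$ so that the two arcs in $D_a$ now meet transversally, at one point if $a$ is two-sided and at two points if $a$ is one-sided. To do so, write the stable arc as a graph over the unstable one and move it vertically near $a$. The resulting $F$ is a {\em resolution} of $f$. It belongs to $\Phi$ and has no tangencies, so it is structurally stable \cite{Ro}. In the one-sided case the two arcs bound a disc inside $D_a$. Its images under $F^n$, $n\in\mathbb Z$, are the {\em marked discs}, and we label them by the points $f^n(a)$. A conjugacy of resolutions which matches the marked discs therefore induces a correspondence $\sigma\mapsto\sigma'$, $a\mapsto a'$.

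\subsection{The scheme of a diffeomorphism from $\Psi$}

Let $f\in\Psi$. Each non-trivial basic set $\Lambda$ is an attractor or a repeller \cite{Pl}. We describe attractors; for repellers use $f^{-1}$. A point $b\in\Lambda$ is a {\em boundary point} if a component $\ell_b$ of $W^s_b\setminus b$ misses $\Lambda$. A {\em gap} is an open stable arc which misses $\Lambda$ and has both ends in $\Lambda$.

\begin{stat}[\cite{Gr75,Pl}, see also \cite{GMP}; item 2 is from {\cite[Theorem 1]{GPS}}]\label{strips}
1. The boundary points are periodic and finite in number, and their unstable separatrices split into pairs. For each pair $u_1,u_2$, the gaps joining $u_1$ to $u_2$ define a homeomorphism $u_1\to u_2$ and fill an open strip. The set $W^s_\Lambda\setminus\Lambda$ is the disjoint union of these strips and the curves $\ell_b$.

2. Each $\ell_b$ lies in the basin of a source, and $W^s_\Lambda$ misses the basins of the one-dimensional repellers.
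\end{stat}

Let $\mathcal L$ be the union of the non-trivial basic sets and let $V_0=V\setminus\mathcal L$. The orbit space of $V_0$ is a finite union of tori. The separatrices in $W^u_P$ and $W^s_Q$ and the curves $\ell_b$ project to finitely many closed curves.

\begin{defi}[Schemes and their equivalence]\label{scheme}
The {\em scheme} of $f$ consists of these tori with their covering by $V_0$, these curves, the map $f|_{\mathcal L}$ and the moduli. Two schemes are {\em equivalent} if there are an equivariant homeomorphism $\varphi:V_0\to V_0'$ and a conjugacy $\varphi_{\mathcal L}:\mathcal L\to\mathcal L'$, taking attractors to attractors and repellers to repellers, such that:

1) $\varphi$ satisfies 1) and 2) of Definition \ref{core} and preserves the moduli;

2) for every boundary point $b$ we have $\varphi(\ell_b)=\ell_{\varphi_{\mathcal L}(b)}$, and $\varphi$ takes the side of $\ell_b$ facing a separatrix $u\subset\mathcal L$ of $b$ to the side facing $\varphi_{\mathcal L}(u)$.
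\end{defi}

As in \cite{GPS}, the map $\varphi_{\mathcal L}$ can be specified algebraically. By \cite{Gr99} it is supplied by isomorphisms of the fundamental groups of the supports of the basic sets which conjugate the automorphisms induced by the dynamics.

\section{Invariance of the moduli}\label{inv}

{\bf Proof of 1)$\Rightarrow$2) in Theorem \ref{main}}

\begin{demo}
Let $hf=f'h$. The sets $P,Q,V$ are defined topologically, so $h|_V$ is an equivalence of cores. Let $H_p:\mathbb R\to\mathbb R$ be $h|_{W^s_p}$ in the coordinates $y_p,y_{p'}$, and let $H_q$ be $h|_{W^u_q}$ in the coordinates $x_q,x_{q'}$. If $n$ is twice the period of $p$, then $H_p(\lambda_p^ny)=\lambda_{p'}^nH_p(y)$, and similarly for $q$. Therefore
\begin{equation}\label{per}
\ln|H_\sigma(\pm e^u)|=\rho_\sigma u+\omega_\sigma^\pm(u),
\end{equation}
with $\omega^\pm_\sigma$ continuous and periodic. In particular $H_\sigma(s(1+o(1)))=H_\sigma(s)(1+o(1))$. Let $c_\sigma$ be the half-sum of the mean values of $\omega_\sigma^+$ and $\omega_\sigma^-$. It is constant along the orbit of $\sigma$.

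We claim that
\begin{equation}\label{reg}
\frac{y_{p'}(h(z))}{H_p(y_p(z))}\to1\quad\mbox{as $z\notin W^u_p$ tends to a point of $W^u_p\setminus p$}.
\end{equation}
Indeed, the quotient is invariant under $f^n$. Iterate $z$ backwards by $f^n$ until $|y_p|\in[1,\lambda_p^{-n}]$. The resulting points approach a compact part of $W^s_p\setminus p$, where the quotient is continuous and equals $1$. The analogous statement holds for $x_q$ along $W^s_q\setminus q$.

Let $a\in\mathcal A\cap W^u_p\cap W^s_q$, and write $\tau=\tau_a$, $\tau'=\tau_{a'}$. Apply Lemma \ref{nf} at $a$ and at $a'$. Locally, $\{Y>0\}$ is the side of $W^u_p$ containing $W^s_q\setminus a$, and $\{X<0\}$ is the side of $W^s_q$ containing $W^u_p\setminus a$. The map $h$ respects these sides, so $H_p$ and $H_q$ are increasing.

Consider the point with $T=0$, $X=s$, $Y=\tau s$, and let $s\to0$. Its image satisfies $\tau'X'\leq Y'$. By (\ref{reg}),
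$$\tau'H_q(s)(1+o(1))\leq H_p(\tau s)(1+o(1)).$$
The same argument for $h^{-1}$, with $H_q(s)$ in place of $s$, gives
$$\tau s(1+o(1))\leq H_p^{-1}(\tau'H_q(s))(1+o(1)).$$
Applying $H_p$ yields the reverse of the first inequality. Hence $H_p(\tau s)/(\tau'H_q(s))\to1$ for both signs of $s$. By (\ref{per}),
\begin{equation}\label{avg}
(\rho_p-\rho_q)u+\omega_p^\pm(u+\ln\tau)-\omega_q^\pm(u)\longrightarrow\ln\tau'-\rho_p\ln\tau\quad\mbox{as }u\to-\infty .
\end{equation}
The periodic terms are bounded, so $\rho_p=\rho_q$. Now average (\ref{avg}) over $u\in[-2N,-N]$, let $N\to\infty$, and take the half-sum over the two signs. The result is (\ref{M}).
\end{demo}

{\bf Remark.} The derivation of (\ref{avg}) did not use freeness. If $\Theta_a$ is irrational, then $\omega^\pm_p$ and $\omega^\pm_q$ have incommensurable periods, and (\ref{avg}) forces them to be constant. So $h$ is a $C^1$-diffeomorphism on $W^s_p\setminus p$, as in \cite{Me80}. Suppose, outside the class $\Phi$, that the unstable manifold of a saddle $p_0\in\Omega^1$ crosses $W^s_p$ transversally, and likewise for $f'$. Applying (\ref{reg}) to $p_0$, along $W^s_p$, shows that $H_{p_0}(y)/y$ has a finite non-zero limit at $0$. Thus $\lambda_{p_0}$ itself is an additional invariant. For moduli in such configurations see \cite{MeSt}.

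\section{A proof of the classification theorem}

{\bf Proof of the remaining implications in Theorem \ref{main}}

\begin{demo}
Let $\varphi$ be an equivalence of cores satisfying (\ref{M}). In Steps 1--7 we construct a conjugacy which coincides with $\varphi$ on $V\cap L^s\cap L^u$. Step 8 deals with resolutions.

{\bf Step 1. The free manifolds.} For $\sigma\in P\cup Q$ now set
$$H_\sigma(s)=\varepsilon_\sigma e^{c_\sigma}|s|^{\rho_\sigma}\sgn s .$$
In the coordinates $y_p$ and $x_q$ these maps define homeomorphisms $W^s_P\to W^s_{P'}$ and $W^u_Q\to W^u_{Q'}$. They are equivariant: for the absolute values this follows from the definition of $\rho_\sigma$, and for the signs from the equivariance of $\varphi$.

{\bf Step 2. The tangencies.} Let $\mathcal T$ be the set of points $a\in W^u_P\cap W^s_Q$ such that $a$ or $a'=\varphi(a)$ is a tangency. It consists of finitely many orbits. Pick $a\in W^u_p\cap W^s_q$ on each of them. Using Lemma \ref{nf}, define a germ of homeomorphism $m_a$, taking $a$ to $a'$, by
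$$X'\circ m_a=H_q(X),\qquad Y'\circ m_a=H_p(Y).$$
For $a\notin\mathcal A$ this determines $m_a$. For $a\in\mathcal A$, with the signs chosen as in the lemma, $H_p$ and $H_q$ are increasing, and (\ref{M}) says that $H_p(\tau_as)=\tau_{a'}H_q(s)$. So the formula maps the half-plane $\tau_aX\leq Y$ onto the half-plane $\tau_{a'}X'\leq Y'$. A neighbourhood of $a$ consists of two copies, $T\geq0$ and $T\leq0$, of this half-plane, glued along the boundary. We use the formula on each copy, and match the copies as $\varphi$ matches the two halves of $W^u_p$ at $a$.

In both cases the germ $\varphi^{-1}m_a$ preserves each of the four half-arcs of $W^u_p\cup W^s_q$ issuing from $a$. Take a chart in which these are rays, and small round discs $\Delta_0,\Delta_1$ about $a$ such that ${\rm int}\,\Delta_1$ contains $\Delta_0$ and $\varphi^{-1}m_a(\Delta_0)$. The rays cut the annulus between $\partial\Delta_1$ and either inner disc into four Jordan domains. By the Schoenflies theorem, $\varphi^{-1}m_a|_{\Delta_0}$ extends to a homeomorphism of $\Delta_1$ which preserves the rays and is the identity on $\partial\Delta_1$.

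Compose $\varphi$ with this homeomorphism, and equivariantly on the iterates of $\Delta_1$. These iterates are disjoint and locally finite in $V$. We may therefore assume that $\varphi=m_a$ near $a$. By Lemma \ref{nf} we then have:
\begin{itemize}
\item[$(*)$] near each $a\in\mathcal T$, the quotient $(y_{p'}\circ\varphi)/H_p(y_p)$ equals $1$ in a neighbourhood of $W^u_p\setminus a$ and tends to $1$ at $a$; the same holds for $x_q$ along $W^s_q$.
\end{itemize}

{\bf Step 3. Reduction to an extension statement.} We shall prove the following.

{\em Let $B=A$ or $B=\Omega^0$, and let $O=M\setminus(R\cup B)$. Let $\varphi:O\to O'$ be a conjugacy which restricts to an equivalence of cores and satisfies $(*)$. Then there is a conjugacy $M\setminus(\Omega^2\cup B)\to M'\setminus(\Omega'^2\cup B')$ which coincides with $\varphi$ on $L^u\cap O$ and near $\mathcal T$, and which restricts to an equivalence of cores with the same bijections and signs.}

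The proof is unaffected by replacing $f$ with $f^{-1}$ and exchanging $P$ with $Q$. Apply the statement first to $f^{-1}$, with $O=V$. This gives a conjugacy on $M\setminus(R\cup\Omega^0)$. Then apply it to $f$ with $B=\Omega^0$. This gives a conjugacy on $M\setminus(\Omega^0\cup\Omega^2)$. A homeomorphism between finitely punctured closed surfaces extends to the punctures, so we obtain the required conjugacy.

{\bf Step 4. Fibres transverse to $C$.} Let $S=L^s\setminus W^s_P$. This set is closed in $M\setminus R$, and its complement there is the basin of the sinks. The points of $\mathcal T$ are isolated in $C\cap S$. Let $I\subset C$ be an invariant union of small open arcs about them, whose closures are disjoint and meet $S$ only in $\mathcal T$. We take them so small that $I'=\varphi(I)$ has the same property for $f'$.

We construct disjoint arcs $J_t\ni t$, $t\in C$, with $f(J_t)=J_{f(t)}$. They will fill a neighbourhood of $C$ in $V^-$ which is compact modulo $f$ and on which $(t,y_p)$ are topological coordinates. They will also satisfy:
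\begin{itemize}
\item[(a)] for $t\notin I$, the arc $J_t$ lies in one stable manifold if $t\in S$, and misses $S$ otherwise;
\item[(b)] if points $t_n\notin I$ leave every compact subset of $C$, and the arcs $J_{t_n}$ meet a fixed compact set $Z\subset M\setminus(R\cup\Omega^0)$, then $\diam J_{t_n}\to0$.
\end{itemize}

Let $K$ be the complement of the basins of $R$ and $\Omega^0$. It is compact and invariant, and it lies in $(L^s\cap L^u)\setminus W^u_P$, where all intersections are transverse. So at each point of $K$ the tangent vectors with bounded forward orbit and those with bounded backward orbit form two complementary lines. By \cite{SS}, a compact invariant set with this property is hyperbolic. Fix a neighbourhood $U$ of $K$ carrying stable and unstable cone fields. The points tending to $K$ in forward time form $S$, and those tending to $K$ in backward time form $S^u=L^u\setminus W^u_P$.

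For every compact $Z\subset M\setminus(R\cup\Omega^0)$, an orbit segment with both ends in $Z$ lies in $U$, except for a bounded number of points at each end. Indeed, the segment avoids trapping neighbourhoods of $R$ and $\Omega^0$ disjoint from $Z$, and $K$ is the maximal invariant set in their complement.

In the orbit space of the punctured basins of the sinks, $S^u$ projects to a compact set with a continuous tangent line field. Near this set choose a $C^1$ line field transverse to $S^u$, and lift it to an invariant line field $E$. On $S$ let $E$ be tangent to the stable manifolds.

Let $D$ be a compact subset of the punctured basins which meets every orbit in them, and let $S_0\subset S$ be compact. If $z\notin S$ is close to $S_0$, then $f^j(z)\in D$ for some large $j$. By the observation on orbit segments, $f^j(z)$ is close to $S^u$. Hence $E$ is defined along the orbit of $z$, and at $f^j(z)$ it is uniformly transverse to $S^u$. After a bounded number of backward iterations the line enters the stable cone, and it stays there until a bounded time from $z$. Backward iteration contracts the stable cones and expands their vectors. It follows that $E$ is continuous on a neighbourhood $N$ of $S_0$, and $C^1$ off $S$. It also follows that there is $\theta<1$ such that, for each compact $Z\subset M\setminus(R\cup\Omega^0)$,
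$$\|Df^n|_{E(z)}\|\leq c(Z)\theta^n\qquad\mbox{if }z\in N,\ n\geq0,\ f^n(z)\in Z.$$

Let $J\subset N$ be an integral arc of $E$ of length at most $1$, with $f^n(J)\cap Z\ne\emptyset$. Apply the estimate to a compact neighbourhood $Z_1$ of $Z$. For large $n$ the arc $f^n(J)$ is too short to leave $Z_1$, and so
\begin{equation}\label{shrink}
\diam f^n(J)\leq c(Z_1)\theta^n .
\end{equation}
In particular, an integral arc which meets $S$ lies in a stable manifold. Since $E$ is $C^1$ off $S$, it is uniquely integrable on $N$.

Take $S_0$ to be a compact set meeting every orbit in $S\cap(C\setminus I)$ and contained in it. Near $S_0$ the field $E$ is transverse to $C$. By a partition of unity on the orbit space, extend $E$ from a neighbourhood of $S\cap(C\setminus I)$ to an invariant field near all of $C$, transverse to $C$ and $C^1$ away from that part of $S$. Let $J_t$ be its integral arcs in a thin neighbourhood of $C$. They depend continuously on $t$ by uniqueness, and $y_p$ is strictly monotone on them by transversality.

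For $t\notin I$ near $S$, properties (a) and (b) follow from (\ref{shrink}); note that backward iterates of the arcs tend to $R$ and so miss $Z$. The other arcs with $t\notin I$ lie in a subset of the punctured basins of the sinks which is compact modulo $f$, so their distant iterates miss $Z$. We construct arcs $J'_{t'}$ for $f'$ and $I'$ in the same way.

{\bf Step 5. A model along $C$.} We define an equivariant map $m$ near $C$ in the coordinates $(t,y)$, $y=y_p$. For $t\notin I$ put
$$m(t,y)=(\varphi(t),H_p(y)).$$
Over a small closed arc $I_a\subset I$ about each $a\in\mathcal T$ put $m=\varphi$. There remain arcs $[t_0,t_1]$ with $t_0\in\partial I_a$ and $t_1\in\partial I$. By $(*)$, for small $y$ we have $\varphi(t_0,y)=(\vartheta(y),H_p(y))$, with $\vartheta(0)=\varphi(t_0)$. On $[t_0,t_1]$ put
$$m(t,y)=(B_y(\varphi(t)),H_p(y)),$$
where $B_y$ is the affine map, in the coordinate $x_{p'}$ on $C'$, which fixes $\varphi(t_1)$ and sends $\varphi(t_0)$ to $\vartheta(y)$.

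The map $m$ is continuous and equals $\varphi$ on $C$. It is locally injective near $C$: near $\mathcal T$ it equals $\varphi$, and elsewhere it takes levels of $y$ to levels of $y'$ and is strictly monotone on each. Since $C$ is compact modulo $f$, the map $m$ embeds an invariant neighbourhood of $C$. By construction and $(*)$, it satisfies (\ref{reg}) with $m$ in place of $h$.

{\bf Step 6. Joining the model to $\varphi$.} Cut the neighbourhood of $C$ along $C$. Use on it the invariant function $r=|y|\,|x_p(t)|^{-\ln\lambda_p/\ln\mu_p}$. The result is a collar $\tilde C\times[0,r_0)$, where $\tilde C$ consists of the points of $C$ with a choice of side. By the choice of $\varepsilon_p$, the map $\kappa=\varphi^{-1}m$ embeds a thinner collar in this one and is the identity for $r=0$. Attach an auxiliary collar $r<0$ and extend $\kappa$ to it by the identity.

For small $\delta>0$ let $\Pi(t,r)=(t,\zeta(r))$, where $\zeta$ is a homeomorphism of $\mathbb R$ supported in $[-\delta,\delta]$ with $\zeta(\delta/2)=0$. Set
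$$g=(\kappa\Pi^{-1}\kappa^{-1})\circ\Pi ,$$
where the first factor is extended by the identity outside $\kappa(\tilde C\times[-\delta,\delta])$. If $r(z)\leq\delta/2$, then $\kappa^{-1}$ fixes $\Pi(z)$, so $g(z)=\kappa(z)$. In particular $g$ is the identity for $r\leq0$. Thus $g$ defines an equivariant homeomorphism of $V^-$, supported in a thin neighbourhood of $C$ and equal to $\kappa$ near $C$. Over the arcs $I_a$ it is the identity. Extend $g$ to $O$ by the identity.

For $z$ in the collar let $w=\Pi(z)$ if $r(\Pi(z))\geq0$, and let $w$ be the foot $t(z)\in C$ otherwise. Then $z$ and $w$ lie on one fibre, while $w$ and $g(z)$ lie on the $\kappa$-image of one fibre. If $\delta$ is small, all these points and fibres have nearly the same coordinate $t$. Recall that $\varphi\kappa=m$ takes the fibres with $t\notin I$ into fibres, and that on a slight enlargement of $I$ the curve $C$ meets $S$ only in $\mathcal T$. Hence for every $z$ one of the following holds:
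\begin{itemize}
\item[(i)] $g(z)=z$;
\item[(ii)] $z$ and $g(z)$ lie in a fixed invariant subset of $V^-\setminus S$ which is compact modulo $f$;
\item[(iii)] $z,w\in J_t$ and $\varphi(w),\varphi(g(z))\in J'_{t'}$ for some $t\notin I$, $t'\notin I'$.
\end{itemize}

We check that $g$ is continuous at a point $z\in O\setminus V^-$. The set $V^-$ consists of the points whose backward orbits leave every compact subset of $O$, so $\varphi(z)\notin V'^-$. Let $z_n\to z$ with $g(z_n)\neq z_n$. The set in (ii) is closed in $O$, because its iterates tend to the sinks and to $R$. So (iii) holds for large $n$, and $t_n$ leaves every compact subset of $C$. By (b), $w_n\to z$, whence $\varphi(w_n)\to\varphi(z)$. By (b) for $f'$, $\varphi(g(z_n))\to\varphi(z)$, that is, $g(z_n)\to z$. The same argument in reverse order shows that $g^{-1}$ is continuous.

Thus $\varphi_1=\varphi g:O\to O'$ is a conjugacy which equals $m$ near $C$. It equals $\varphi$ near $\mathcal T$, and also on $L^u\cap O$, since $L^u\cap V^-=C$. By (a) and (i)--(iii), $g$ preserves each $W^s_q\cap O$, $q\in Q$.

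The map $g$ also preserves the sides of each stable separatrix $\ell$ of $q$. If $\ell$ meets $L^u$, then either it does so in $\mathcal T$, near which $g$ is the identity, or it is crossed by an unstable curve which $g$ fixes pointwise. If $\ell$ misses $L^u$, it projects to a circle in $V^-/f$ disjoint from the projection of $C$, and for small $\delta$ it misses the support of $g$. So $\varphi_1|_V$ is an equivalence of cores with the same bijections and signs.

{\bf Step 7. Extension to $W^s_P$.} Extend $\varphi_1$ to $W^s_p$ by $H_p$. Let $z_n\notin W^s_p$ tend to the point of $W^s_p$ with coordinate $y$. Choose multiples $j_n\to\infty$ of twice the period of $p$ such that $f^{j_n}(z_n)$ approaches a compact part of $W^u_p\setminus p$. At $\varphi_1(f^{j_n}(z_n))$ the coordinate $x_{p'}$ is bounded. By (\ref{reg}) for $m$, the coordinate $y_{p'}$ there equals $H_p(y_p(f^{j_n}(z_n)))(1+o(1))$. Applying $f'^{-j_n}$, we get
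$$x_{p'}(\varphi_1(z_n))\to0,\qquad y_{p'}(\varphi_1(z_n))=H_p(y_p(z_n))(1+o(1))\to H_p(y).$$
So the extension is continuous. The inverse of $\varphi_1$ satisfies (\ref{reg}) with $H_p^{-1}$, and hence it also extends continuously. This proves the statement of Step 3, and with it 2)$\Rightarrow$1).

{\bf Step 8. Resolutions.} Two properly embedded arcs with distinct ends which cross exactly twice cut a disc into five Jordan domains, always in the same pattern. By the Schoenflies theorem, the configuration is determined by its ends up to a homeomorphism fixing the boundary. The same is true of two arcs which cross once or touch once.

Consequently there is an equivariant map $\pi:V\to V$, equal to the identity outside the discs $f^n(D_a)$, with the following properties. It collapses each marked disc to its label, it is a homeomorphism elsewhere, and it takes the curves of the resolution onto those of $f$. If $\tilde h$ is a conjugacy as in 3), then $\pi'\tilde h\pi^{-1}$ is a well-defined equivalence of cores inducing the same correspondence. This proves 3)$\Rightarrow$2).

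Finally let $h$ conjugate $f$ to $f'$. By Section \ref{inv} it preserves the moduli. For each orbit in $\mathcal A$ take a small disc $\Delta$ about one of its points, meeting each of the two curves in one arc. Outside the orbits of the discs $\pi^{-1}(\Delta)$, the map $\pi'^{-1}h\pi$ is a homeomorphism onto its image. By the uniqueness of the configuration above, it extends to homeomorphisms $\pi^{-1}(\Delta)\to\pi'^{-1}(h(\Delta))$ which respect the arcs.

Extending equivariantly, we obtain an equivalence of the cores of the resolutions which matches the marked discs as $h$ matches their labels. The resolutions have no tangencies, so Steps 1--7 give a conjugacy between them with the same values at the heteroclinic points. It matches the boundaries of the marked discs in the same way. It therefore matches the discs themselves, since each is the side of its boundary which contains no non-wandering point. This proves 1)$\Rightarrow$3).
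\end{demo}

\section{Diffeomorphisms from the class $\Psi$}

{\bf Proof of Theorem \ref{psi}}

\begin{demo}
By Section \ref{inv}, a conjugacy restricts to an equivalence of schemes. Conversely, let $\varphi,\varphi_{\mathcal L}$ be as in Definition \ref{scheme}. By Statement \ref{strips}, the punctured basins of the non-trivial attractors and repellers are pairwise disjoint. They are unions of components of $V_0$ and contain no tangencies. We shall replace $\varphi$ on them so that, together with $\varphi_{\mathcal L}$, it becomes an equivalence of cores. Theorem \ref{main} then applies. It suffices to treat an attractor $\Lambda$.

{\bf Step 1. The map $\varphi_{\mathcal L}$ takes the ends of a gap to the ends of a gap.} Let $D$ be a strip joining separatrices $u_1,u_2$ of boundary points $b_1,b_2$. Let $n$ be its period and let $G=f^n$. As $G$ preserves orientation, it cannot exchange $u_1$ and $u_2$. Choose a homeomorphism $s:u_1\to(0,\infty)$ with $s\circ G=2s$, and extend it to $D$ so that it is constant on gaps.

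The gaps become short as $s\to\infty$. So for large $s$ the images of their ends bound short stable arcs $\Gamma_s$, which correspond to each other under unstable holonomy, and $f'^n(\Gamma_s)=\Gamma_{2s}$. By \cite{RS}, the stable manifolds of $\Lambda'=\varphi_{\mathcal L}(\Lambda)$ carry locally finite measures, with support their intersection with $\Lambda'$, which are invariant under unstable holonomy and are multiplied by a constant less than $1$ under $f'$. Hence $\Gamma_s$ has measure zero, and its interior is a gap. By equivariance the conclusion holds for all $s$.

Thus $\varphi_{\mathcal L}(u_1)$ and $\varphi_{\mathcal L}(u_2)$ bound a strip $D'$. By condition 2) of Definition \ref{scheme}, $\varphi(D)=D'$.

{\bf Step 2. Coordinates on a strip.} By Statement \ref{strips}, a separatrix in $W^u_P$ which meets $D$ lies in $D$. It is periodic and transverse to the gaps, so it meets each gap exactly once. Let $w_1,\dots,w_l$ be these separatrices, in order from $u_2$ to $u_1$. Each of them is $G$-invariant. The map $\varphi$ takes them to the separatrices in $D'$, respecting this order and the sides.

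Choose local linearizing coordinates at the boundary points, normalised along orbits as in Section \ref{desc}. Put $s=0$ on $\ell_{b_1}$ and $\ell_{b_2}$, regarded as two distinct edges of $D$. Near $\ell_{b_1}$ put $r=|y_{b_1}|^{-\nu_1}$, and near $\ell_{b_2}$ put $r=-|y_{b_2}|^{-\nu_2}$, with $\nu_i>0$ chosen so that $r\circ G=2r$. Near these edges $r$ is monotone on the stable manifolds, so $(s,r)$ are coordinates there.

For large $N>l$ the regions $r\geq Ns$ and $r\leq-Ns$ are invariant collars of the edges, disjoint from the $w_j$. Put $r=js$ on $w_j$. On the remaining segments of each gap, interpolate $r$ in proportion to length in a $G$-invariant metric. Then $(s,r)$ maps $D$ with its edges homeomorphically onto $\{s\geq0\}\setminus\{(0,0)\}$ and turns $G$ into multiplication by $2$.

Do the same for $D'$, starting from $s'=s\circ\varphi_{\mathcal L}^{-1}$ on $\varphi_{\mathcal L}(u_1)$. Redefine $\varphi$ on $D$ by equality of coordinates, and equivariantly on the orbit of $D$. The period of $D$ equals that of $b_1$ and $b_2$, because $f$ preserves orientation. So the resulting map on $\ell_b$ is $|y_{b'}|=|y_b|^{\ln\lambda_{b'}/\ln\lambda_b}$, where $b'=\varphi_{\mathcal L}(b)$, from both adjacent strips. We obtain an equivariant homeomorphism $W^s_\Lambda\setminus\Lambda\to W^s_{\Lambda'}\setminus\Lambda'$ which matches the separatrices and their sides as before.

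{\bf Step 3. Continuity on $\Lambda$.} Let $z_i\notin\Lambda$ tend to $z\in\Lambda$. Write $z_i=f^{j_i}(v_i)$, where $j_i\to\infty$ and $v_i$ lies in the part $1\leq s^2+r^2\leq4$ of one of the chosen strips. Follow the stable manifold from $v_i$ to a point $e_i\in\Lambda$, in the direction $r\to+\infty$ if $r(v_i)\geq0$ and $r\to-\infty$ otherwise. These arcs have bounded length. By Step 1 their images end at $\varphi_{\mathcal L}(e_i)$, and they too have bounded length.

Contraction of the stable manifolds gives $f^{j_i}(e_i)\to z$. It also shows that the distance from $\varphi(z_i)$ to $\varphi_{\mathcal L}(f^{j_i}(e_i))$ tends to zero. Hence $\varphi(z_i)\to\varphi_{\mathcal L}(z)$. The inverse is treated in the same way.
\end{demo}

\section{Realisation of the moduli}

{\bf Proof of Theorem \ref{real}}

\begin{demo}
1. We first change $\lambda_p$ for $p\in P$ of period $n$. Take a $C^2$ chart $(x,y)$ at $p$ whose axes are the local invariant manifolds. Let $k(x,y)=(x,k_x(y))$ be a diffeomorphism supported in a tiny box about $p$, with $k_x(0)=0$. We can choose $k_0$ so that $f^nk$ still contracts the $y$-axis to $p$, with a multiplier of any prescribed absolute value in $(0,1)$. Set $F=f\circ k$.

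In the chart, $F^n$ still expands $|x|$. So an $F$-orbit which visits the box off $W^s_p$ passes close to a fundamental segment of $W^u_p\setminus p$. It then leaves a fixed trapping neighbourhood of $R$ without returning to the box. Thus $R$ is still a repeller, containing the same basic sets. The limit $\lim_{j\to\infty}f^{-j}F^j$ is locally attained at a finite $j$ and is a smooth conjugacy from $F$ to $f$ on $M\setminus R$. It is the identity on $C$ and preserves its sides. Hence $F\in\Phi$, and its core is equivalent to that of $f$.

Using $f^{-1}$ we change $\mu_q$ in the same way. So the numbers $\Theta_a$ on the edges of a forest can be given any negative values.

Next let $a$ be an edge outside the forest. In the construction of Section \ref{res}, take a $C^2$ chart $(t,w)$ in $D_a$ in which the unstable arc is $w=0$. Let $k$ fix this arc pointwise and equal $(t,w)\mapsto(t,\nu w)$ near $a$, with $\nu>0$. The map $k$ takes the new pair of arcs to the old pair. So $F=f\circ k$ belongs to $\Phi$, and the equivariant extension of $k$ is an equivalence of cores. The eigenvalues are unchanged, while near $a$ the function $x_q$ is replaced by $x_q\circ k$. Thus $\tau_a$ is divided by $\nu$. This gives $\Xi_a$ any real value and leaves the other moduli unchanged.

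2. Take a smooth gradient-like flow on the sphere which is transverse to the equator and has no saddle connections. Let it have three sources and two saddles $p_1,p_2$ in the upper hemisphere, and three sinks and two saddles $q_1,q_2$ in the lower one. Choose the eigenvalues so that all $\ln\lambda_{p_i}/\ln\mu_{q_j}$ are irrational. Let $f_0$ be the time-one map.

On a fundamental annulus bounded by the equator and its image use the coordinates $(\theta,s)\in S^1\times[0,1]$, where $s$ is the flow time. The four unstable separatrices of $p_1,p_2$ and the four stable separatrices of $q_1,q_2$ cross it as segments $\theta={\rm const}$. After a small perturbation, the sixteen angles in $(0,2\pi)$ from an unstable segment to a stable one are distinct. Select one of these angles for each pair $(p_i,q_j)$.

Let $\beta\geq0$ be a smooth function supported in $(0,1)$ whose only critical points with $\beta>0$ are four non-degenerate maxima, with the selected angles as values. Set $f=f_0\circ k$, where $k(\theta,s)=(\theta+\beta(s),s)$. Then $f$ has exactly one orbit of tangency for each pair $(p_i,q_j)$, and these tangencies are quadratic. The manifolds $W^s_{p_i}$ and $W^u_{q_j}$ are free, so the criterion of \cite{MeSt} shows that $f\in\Psi^*$. Its graph of tangencies is a cycle of length four.

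Vary $\tau_a$ at one tangency as in part 1. We get a family in $\Psi^*$ with fixed eigenvalues, whose cores are equivalent by orientation preserving maps. The conditions on $\tau$ in \cite[Definition 7]{GPS} involve only tangencies between the same two saddles. Here each pair has a single orbit of tangency, so those conditions hold trivially, and all the schemes are equivalent in the sense of that definition.

On the other hand, $\Xi$ takes every real value in the family. For a given diffeomorphism, the possible choices of points on the orbits of tangency, of $q_*$ and of the ordering of the cycle produce only countably many values of $\Xi$. By Theorem \ref{main}, each conjugacy class meets the family in a countable set. Hence the family contains uncountably many classes.
\end{demo}

\end{document}
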